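\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ul}{\underline}
\newcommand{\ml}{\mathcal}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Walks and $n$-level densities]{Walks and the $n$-level densities
of quadratic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
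Assuming GRH, Gao evaluated the $n$-level densities of quadratic Dirichlet
$L$-functions for Fourier support in $\sum_{i=1}^n|u_i|<2$. Levinson and
Miller matched his formula with the symplectic prediction for $n\le 7$ by
computer, and the known proofs for all $n$ rest on equidistribution over
function fields or on the ratios theorem. We give a short elementary proof
for all $n$. Both sides become generating functions for walks on the line,
and they are compared by cutting a walk at its highest point. This also gives
the combinatorial proof that Levinson and Miller asked for of their Fourier
identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under the Generalized Riemann Hypothesis (GRH), the non-trivial zeros of an
$L$-function are described by a sequence of real ordinates, and one can ask
for the statistics of this sequence. Ever since Montgomery's work on pair
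correlation \cite{Mon}, the expected answers have come from random matrices.
Far from the central point the answer appears to be universal \cite{RS}.
Close to it, Katz and Sarnak \cite{KS} predict that each natural family
follows one of the classical compact groups, and that the group can be read
off from the $n$-level densities.

The family considered here is $\{L(s,\chi_{8d})\}$, with $d$ in the set $D(X)$
of odd square-free integers in $[X,2X]$. Write the zeros as
$\frac12+i\gamma_{8d}^{(j)}$ for $j=\pm1,\pm2,\dots$, where
$0\le\gamma_{8d}^{(1)}\le\gamma_{8d}^{(2)}\le\cdots$ and
$\gamma_{8d}^{(-j)}=-\gamma_{8d}^{(j)}$. For even Schwartz functions
$f_1,\dots,f_n$, the $n$-level density is
\begin{equation}
D^{(n)}(X;f)\ =\ \frac1{|D(X)|}\sum_{d\in D(X)}\
\sum_{\substack{j_1,\dots,j_n\\ |j_1|,\dots,|j_n|\text{ distinct}}}\
\prod_{i=1}^n f_i\Big(\frac{\log X}{2\pi}\,\gamma_{8d}^{(j_i)}\Big).
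\end{equation}
The predicted group is the symplectic one, whose density is
$W^{(n)}_{\rm USp}(x)=\det\big(K(x_i,x_j)\big)_{i,j\le n}$, where
\begin{equation}
K(x,y)\ =\ s(x-y)-s(x+y),\qquad s(x)\ =\ \frac{\sin\pi x}{\pi x}.
\end{equation}
We use the normalization $\widehat f(u)=\int_\R f(x)e^{-2\pi ixu}\,dx$.

Rubinstein \cite{Rub} confirmed the prediction when $\prod_i\widehat{f_i}(u_i)$
is supported in $\sum_i|u_i|<1$. Gao \cite{Gao} evaluated the limit of
$D^{(n)}(X;f)$ in the doubled range $\sum_i|u_i|<2$. His answer is a long sum
over set partitions with no visible resemblance to a determinant, and he
identified it with the prediction for $n\le3$. Levinson and Miller \cite{LM}
reduced the comparison to a Fourier transform identity, checked that identity
by computer for $n\le7$, and asked for a combinatorial proof in general.

Two proofs of agreement for all $n$ are known, and both are indirect. Entin,
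Roditty-Gershon and Rudnick \cite{ERR} carry out a second density computation,
for hyperelliptic curves over finite fields. They obtain Gao's expression
again, and then apply the Katz--Sarnak equidistribution theorem. Mason and
Snaith \cite{MS1,MS2} start from the ratios theorem for characteristic
polynomials, derive a multiple contour integral for the density at finite
matrix size, and evaluate its scaling limit by residues.

We compare Gao's expression with the determinant directly, using changes of
variables and finite power series.

\begin{theorem}\label{thm:main}
Assume GRH. Let $n\ge1$, and let $f_1,\dots,f_n$ be even Schwartz functions
such that $\prod_i\widehat{f_i}(u_i)$ is supported in $\sum_{i=1}^n|u_i|<2$.
Then
\begin{equation}
\lim_{X\to\infty}D^{(n)}(X;f)\ =\
\int_{\R^n}\prod_{i=1}^n f_i(x_i)\,W^{(n)}_{\rm USp}(x)\,dx.
\end{equation}
\end{theorem}

The cases $n\le7$ form the main theorem of \cite{LM}, and the general case is
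due to \cite{ERR}. Only the proof is new. Like \cite{LM,ERR,MS2}, we take
Gao's evaluation of the left side (Theorem~\ref{thm:gao} below) as the
arithmetic input. It is the only result we quote. The argument has three steps.

\begin{enumerate}
\item Each cycle of the determinant gives two integrals over walks confined to
an interval. One is evaluated by an identity of Kac. A rotation turns the other
into a count of \emph{bridges}, walks that stay between their endpoints. The
random matrix side is then a coefficient of $e^{Q}(1-\beta/2)$, where $Q$ is
explicit and $\beta$ is the total weight of the bridges of height greater
than $1$.
\item Gao's sum is the same coefficient of $e^{Q}(1-\alpha/2)$, with the same
$Q$ and an explicit $\alpha$. This is seen by multiplying out.
\item Cutting a positive walk at its highest point shows that $\alpha=\beta$.
\end{enumerate}

\begin{remark}
Several ingredients are borrowed, although we prove what we use.
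Lemma~\ref{lem:WH} and its proof are the classical Wiener--Hopf factorization
for random walks \cite{Sp,Fe}, and Lemma~\ref{lem:kac} is due to Kac
\cite{Kac}. Cycle expansions and identities of Kac--Spitzer type are standard
in the smaller range of support \cite{RS,Rub,So}. The rotation in
Lemma~\ref{lem:twisted} appears in \cite[\S3]{LM}, where it shows that a choice
of base point is immaterial. Splitting a bridge off a positive walk is a device
of Hammersley and Welsh \cite{HW} for self-avoiding walks. The shape of the
answer was suggested by the Toeplitz-plus-Hankel determinant formulas of Basor
and Ehrhardt \cite{BE}, and by the approximation of Verblunsky coefficients
through a ratio of Wiener--Hopf factors (see \cite{Si}); neither is used in
the proof. Our contribution is to recognize the unmatched terms on the two
sides as two counts of the same bridges.
\end{remark}

In \S\ref{sec:prelim} we set up generating functions for set partitions and
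walks. Steps (1) and (2) occupy \S\ref{sec:recast}. Step (3) is in
\S\ref{sec:identity}, where we also deduce the identity of Levinson and Miller.

\section{Combinatorial preliminaries}\label{sec:prelim}

\subsection{Set partitions}

Let $\Pi(n)$ be the set of partitions of $\{1,\dots,n\}$. The letter $F$ always
denotes a nonempty subset of $\{1,\dots,n\}$, and $f_F=\prod_{i\in F}f_i$. We
keep track of partitions in the finite-dimensional commutative algebra
\[
\Lambda\ =\ \C[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2).
\]
Put $t_F=\prod_{i\in F}t_i$, and write $[t]\,z$ for the coefficient of
$t_1\cdots t_n$ in $z\in\Lambda$. A product $t_{F_1}\cdots t_{F_k}$ equals
$t_1\cdots t_n$ exactly when $F_1,\dots,F_k$ partition $\{1,\dots,n\}$. If
commuting elements $y_j$ satisfy $y_j^2=0$, then
\begin{equation}\label{eq:exp}
\exp\Big(\sum_j y_j\Big)\ =\ \prod_j(1+y_j).
\end{equation}
In particular, for any complex numbers $z_F$,
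\begin{equation}\label{eq:partitions}
\sum_{\ul F\in\Pi(n)}\ \prod_{F\in\ul F}z_F\ =\ [t]\,\exp\Big(\sum_F z_Ft_F\Big).
\end{equation}

Let $\ml L$ be the algebra, under convolution, of compactly supported
integrable functions from $\R$ to the ideal $(t_1,\dots,t_n)$ of $\Lambda$.
Functions equal almost everywhere are identified. We adjoin the Dirac mass
$\delta$ as a unit, and write $\Exp$ and $\Log$ for the exponential and
logarithm series formed with convolution. Any product of $n+1$ elements of
$\ml L$ is zero, so these series are finite. They are mutually inverse
isomorphisms between the groups $(\ml L,+)$ and $(\delta+\ml L,*)$.

The functions supported in $[0,\infty)$ and in $(-\infty,0]$ form subalgebras
$\ml L_+$ and $\ml L_-$, and $\ml L=\ml L_+\oplus\ml L_-$ as a vector space.
We write $\phi=\phi_++\phi_-$ for this decomposition.

\subsection{Walks}

Fix $f_1,\dots,f_n$ as in Theorem~\ref{thm:main}. We may assume that none is
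identically zero. Then $\widehat{f_i}$ is supported in an interval
$[-\sigma_i,\sigma_i]$, with $\sum_i\sigma_i<2$. Define
\begin{equation}
g\ =\ \sum_{i=1}^n t_if_i,\qquad w\ =\ -2\,\widehat g,\qquad
\ell\ =\ -\Log(\delta-w)\ =\ \sum_{k\ge1}\frac{w^{*k}}k.
\end{equation}
Both $w$ and $\ell$ are even, continuous elements of $\ml L$.

A \emph{walk} with $k\ge0$ steps is a point $u\in\R^k$. Its \emph{positions}
are $S_0=0$ and $S_j=u_1+\cdots+u_j$, its \emph{endpoint} is $S_k$, its
\emph{length} is $\sum_j|u_j|$, and its \emph{weight} is
$\omega(u)=w(u_1)\cdots w(u_k)$. Since $t_i^2=0$, no $\widehat{f_i}$ occurs
twice in a term of this product. The support hypothesis therefore gives
\begin{equation}\label{eq:support}
\omega(u)\ =\ 0\quad\text{for every walk $u$ of length at least }2.
\end{equation}

The \emph{generating function} of a measurable set $\ml S$ of walks is
\[
x\ \longmapsto\ \sum_{k\ge1}\int_{S_k=x}\one[u\in\ml S]\,\omega(u)\,
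du_1\cdots du_{k-1},
\]
with $\delta$ added if $\ml S$ contains the empty walk. (For $k=1$ the integral
means evaluation at $u_1=x$.) Null sets of walks do not affect it. By Fubini's
theorem, the convolution of two generating functions counts pairs of walks,
with weights multiplied and endpoints added. The set of all walks has
generating function $\delta+\sum_{k\ge1}w^{*k}=\Exp(\ell)$.

\begin{definition}
A walk with $k$ steps is
\begin{itemize}
\item \emph{positive} if $S_j>0$ for $1\le j\le k$;
\item \emph{negative} if $S_j<0$ for $1\le j\le k$;
\item \emph{rising} if $S_j<S_k$ for $0\le j<k$;
\item a \emph{bridge} if it is both positive and rising.
\end{itemize}
The empty walk has all four properties. We write $P$, $N$ and $B$ for the
generating functions of positive walks, negative walks and bridges.
\end{definition}

Reversing the order of the steps replaces $S_j$ by $S_k-S_{k-j}$, and so
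exchanges positive and rising walks. Hence rising walks also have generating
function $P$.

Outside a null set, the positions of a walk are distinct. Cutting at the
highest position then gives a bijection, up to null sets,
\begin{equation}\label{eq:cut}
\{\text{walks}\}\ \longleftrightarrow\
\{\text{rising walks}\}\times\{\text{negative walks}\},
\end{equation}
whose inverse is concatenation. The endpoint of the rising part is
$\max_{0\le j\le k}S_j$.

\begin{lemma}[Wiener--Hopf factorization]\label{lem:WH}
We have $P=\Exp(\ell_+)$ and $N=\Exp(\ell_-)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, $P*N=\Exp(\ell)$, so $\Log P+\Log N=\ell$. Since
$P\in\delta+\ml L_+$ and $N\in\delta+\ml L_-$, we have $\Log P\in\ml L_+$ and
$\Log N\in\ml L_-$.
\end{proof}

\begin{lemma}[Kac's identity]\label{lem:kac}
Let $M_k(x)=\int_{S_k=x}\big(\max_{0\le j\le k}S_j\big)\,\omega(u)\,
du_1\cdots du_{k-1}$. Then
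\[
\sum_{k\ge1}\frac{M_k(0)}k\ =\ \frac12\int_0^\infty x\,\ell(x)^2\,dx.
\]
\end{lemma}

\begin{proof}
Put $(\vartheta\phi)(x)=x\phi(x)$ and $\vartheta\delta=0$. Then $\vartheta$ is
a derivation for convolution, so Lemma~\ref{lem:WH} gives
$\vartheta P=(\vartheta\ell_+)*P$. By \eqref{eq:cut},
\[
\sum_{k\ge1}M_k\ =\ (\vartheta P)*N\ =\ (\vartheta\ell_+)*P*N
\ =\ \vartheta\ell_++\sum_{j\ge1}(\vartheta\ell_+)*w^{*j}.
\]
Both ends are continuous functions, as
$(\vartheta\ell_+)(x)=\max(x,0)\ell(x)$, so we may evaluate at $0$. Taking the
terms of degree $k$ in $t_1,\dots,t_n$ and using that $w$ is even, we find
\[
M_k(0)\ =\ \sum_{\substack{i+j=k\\ i,j\ge1}}\frac1i
\int_0^\infty x\,w^{*i}(x)\,w^{*j}(x)\,dx.
\]
By symmetry in $i$ and $j$ we may replace $\frac1i$ by
$\frac12\big(\frac1i+\frac1j\big)=\frac k{2ij}$. Now divide by $k$ and sum.
\end{proof}

\section{Recasting the expansions}\label{sec:recast}

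We express the two densities through three elements of $\Lambda$:
\begin{gather}
Q\ =\ -\frac12\,\ell(0)+\frac14\int_\R\ell(x)\,dx
+\frac12\int_0^\infty x\,\ell(x)^2\,dx,\label{eq:Q}\\
\alpha\ =\ \int_1^\infty\Exp(\ell_+-\ell_-)(x)\,dx,\qquad
\beta\ =\ \int_1^\infty B(x)\,dx.
\end{gather}

\subsection{Recasting the random matrix side}

\begin{proposition}\label{prop:rmt}
We have
\[
\int_{\R^n}\prod_{i=1}^n f_i(x_i)\,W^{(n)}_{\rm USp}(x)\,dx
\ =\ [t]\ e^Q\Big(1-\frac\beta2\Big).
\]
\end{proposition}

The proof is based on the integrals
\begin{equation}\label{eq:T}
T_k^\pm\ =\ \int_{[-\frac12,\frac12]^k}\ \prod_{j=1}^k w(v_j-v_{j-1})\,
dv_1\cdots dv_k,\qquad\text{where } v_0=\pm v_k.
\end{equation}
In either case the integrand is the weight of the walk with steps
$u_j=v_j-v_{j-1}$ and positions $S_j=v_j-v_0$.

\begin{lemma}[Cycle expansion]\label{lem:cycles}
We have
\[
\int_{\R^n}\prod_{i=1}^n f_i(x_i)\,W^{(n)}_{\rm USp}(x)\,dx
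\ =\ [t]\,\exp\Big(\sum_{k\ge1}\frac{T_k^--T_k^+}{2k}\Big).
\]
\end{lemma}

\begin{proof}
Expand the determinant and split each permutation into cycles. The integral
becomes the left side of \eqref{eq:partitions}, with
\[
z_F\ =\ (-1)^{|F|-1}\sum_{\tau}\int_{\R^F}\prod_{i\in F}
f_i(x_i)K(x_i,x_{\tau(i)})\,dx_i,
\]
where $\tau$ runs over the permutations of $F$ consisting of one cycle. A
$k$-cycle can be written as an ordered list in $k$ ways, so
\[
\sum_{|F|=k}z_Ft_F\ =\ \frac{(-1)^{k-1}}k\,J_k,\qquad
J_k\ =\ \int_{\R^k}K(x_1,x_2)\cdots K(x_k,x_1)\prod_{j=1}^k g(x_j)\,dx_j.
\]
Write $K(x_j,x_{j+1})=\sum_{\vep_j=\pm1}\vep_j\,s(x_j-\vep_jx_{j+1})$, with
$x_{k+1}=x_1$, and substitute $y_j=\vep_1\cdots\vep_{j-1}x_j$. Since $s$ and
$g$ are even, each term depends only on $\vep=\vep_1\cdots\vep_k$, and
\[
J_k\ =\ 2^{k-1}\sum_{\vep=\pm1}\vep\int_{\R^k}\prod_{j=1}^k
s(y_{j+1}-y_j)\,g(y_j)\,dy_j,\qquad\text{where } y_{k+1}=\vep y_1.
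\]
Insert $s(y_{j+1}-y_j)=\int_{-1/2}^{1/2}e^{2\pi iv_j(y_{j+1}-y_j)}\,dv_j$.
Everything converges absolutely, and the integral over $y_j$ gives
$\widehat g(v_j-v_{j-1})=-\frac12w(v_j-v_{j-1})$, with $v_0=\vep v_k$. Hence
$(-1)^{k-1}J_k=\frac12(T_k^--T_k^+)$.
\end{proof}

\begin{lemma}[Closed walks]\label{lem:closed}
We have $T_k^+=w^{*k}(0)-2M_k(0)$.
\end{lemma}

\begin{proof}
Here $S_k=0$. Use $v_0,u_1,\dots,u_{k-1}$ as coordinates; this change of
variables preserves measure. A closed walk has length at least twice its range
$\max_jS_j-\min_jS_j$, so by \eqref{eq:support} we may assume that the range is
less than $1$. The conditions $|v_0+S_j|\le\frac12$ then confine $v_0$ to an
interval of length $1-\max_jS_j+\min_jS_j$. Integrate this against
$\omega(u)$, and note that $u\mapsto-u$ preserves the weight and turns
$\min_jS_j$ into $-\max_jS_j$.
\end{proof}

\begin{lemma}[Rotating to a bridge]\label{lem:twisted}
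We have $T_k^-=\frac12\big(\int_\R w\big)^k-k\beta_k$, where $\beta_k$ is the
integral of $\omega(u)\,du$ over the bridges $u\in\R^k$ with $S_k>1$.
\end{lemma}

\begin{proof}
Here $S_j=v_j+v_k$, so $v\mapsto u$ is a linear bijection of $\R^k$ with
$du=2\,dv$. If the integral \eqref{eq:T} were taken over all of $\R^k$, it
would therefore equal $\frac12(\int w)^k$. We must subtract the integral over
the complement of the cube.

Up to a null set, this complement splits into $2k$ regions, according to which
of $v_1,\dots,v_k,-v_1,\dots,-v_k$ is largest. The map
\begin{equation}\label{eq:rotation}
(v_1,\dots,v_k)\ \longmapsto\ (v_2,\dots,v_k,-v_1)
\end{equation}
preserves measure and permutes the regions transitively. It sends $u$ to
$(u_2,\dots,u_k,-u_1)$, so it also preserves the weight. Thus all the regions
contribute equally. The region where $v_k$ is largest is given by $v_k>\frac12$
and $|v_j|<v_k$ for $1\le j<k$, that is, by
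\[
S_k>1\qquad\text{and}\qquad 0<S_j<S_k\quad(1\le j<k).
\]
Its contribution is $\frac12\beta_k$, so the complement contributes $k\beta_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rmt}]
We have $\sum_k\beta_k=\beta$ and $\sum_k\frac1k(\int w)^k=\int\ell$. Hence
Lemmas~\ref{lem:closed}, \ref{lem:twisted} and~\ref{lem:kac} give
\[
\sum_{k\ge1}\frac{T_k^--T_k^+}{2k}
\ =\ \frac14\int_\R\ell(x)\,dx-\frac\beta2-\frac12\,\ell(0)
+\sum_{k\ge1}\frac{M_k(0)}k\ =\ Q-\frac\beta2.
\]
Two walks with endpoints greater than $1$ concatenate to a walk of length
greater than $2$, so the product of their weights vanishes by
\eqref{eq:support}. Thus $\beta^2=0$ and $e^{-\beta/2}=1-\beta/2$. Now apply
Lemma~\ref{lem:cycles}.
\end{proof}

\subsection{Recasting the number theory side}

To state Gao's formula, put
\begin{gather*}
h_F\ =\ (-2)^{|F|-1}(|F|-1)!\ \widehat{f_F},\\
a_F\ =\ h_F(0)-\frac12\int_\R h_F(u)\,du,\qquad
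b_{F,F'}\ =\ 2\int_\R|u|\,h_F(u)h_{F'}(u)\,du.
\end{gather*}
Let $c(\varnothing)=1$, and for a nonempty collection $\ml C$ of sets $F$ let
\[
c(\ml C)\ =\ -\frac{(-2)^{|\ml C|}}2\sum_{\ml I\subsetneq\ml C}(-1)^{|\ml I|}
\int_{\R_{\ge0}^{\ml C}}
\one\Big[\sum_{F\in\ml C\setminus\ml I}u_F-\sum_{F\in\ml I}u_F\ge1\Big]
\prod_{F\in\ml C}h_F(u_F)\,du_F.
\]

\begin{theorem}[{Gao \cite[Theorem 2.1]{Gao}}]\label{thm:gao}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:gao}
\lim_{X\to\infty}D^{(n)}(X;f)\ =\ \sum_{\ul F\in\Pi(n)}\
\sum_{\ul F=\ml A\sqcup\ml B\sqcup\ml C}\Big(\prod_{F\in\ml A}a_F\Big)
\Big(\sum_{\ml M}\prod_{\{F,F'\}\in\ml M}b_{F,F'}\Big)\,c(\ml C).
\end{equation}
The second sum distributes the blocks of $\ul F$ among three possibly empty
collections, and $\ml M$ runs over the partitions of $\ml B$ into pairs. The
sum over $\ml M$ is $1$ if $\ml B$ is empty and $0$ if $|\ml B|$ is odd.
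\end{theorem}

In Gao's notation, $\ml A$ is the complement of $S_2$, $\ml B$ is $S_3$, and
$\ml C$ is $S_2\setminus S_3$. The term in which he pairs off all of $S_2$ is
the case $\ml C=\varnothing$, and his sum over $S$ is the expansion of
$\prod a_F$. His coefficient $\prod_{F\in\ul F}(-2)^{|F|-1}(|F|-1)!$ has been
absorbed into the $h_F$, and his normalizing factor $\pi^2/(4X)$ is asymptotic
to $1/|D(X)|$.

\begin{proposition}\label{prop:nt}
The right side of \eqref{eq:gao} equals $[t]\ e^Q(1-\alpha/2)$.
\end{proposition}

\begin{proof}
Since $w^{*k}=(-2)^kk!\sum_{|F|=k}t_F\widehat{f_F}$, we have
$\ell=-2\sum_Ft_Fh_F$. Substituting in \eqref{eq:Q} gives
$Q=\sum_Fa_Ft_F+\sum_{\{F,F'\}}b_{F,F'}t_Ft_{F'}$, where the second sum is over
unordered pairs. By \eqref{eq:exp},
\begin{equation}\label{eq:eQ}
e^Q\ =\ \prod_F(1+a_Ft_F)\prod_{\{F,F'\}}(1+b_{F,F'}t_Ft_{F'}).
\end{equation}
In the same way, $\Exp(\ell_+-\ell_-)$ is the convolution over all $F$ of
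\[
\delta-2t_F\big((h_F)_+-(h_F)_-\big).
\]
Multiply this out. Let $\ml C$ consist of the $F$ for which $\delta$ is not
chosen, and $\ml I$ of those for which $(h_F)_-$ is chosen. Integrate over
$(1,\infty)$, and for $F\in\ml I$ replace $u_F$ by $-u_F$, using that $h_F$ is
even. Terms with $\ml I=\ml C$ are supported in $(-\infty,0]$ and contribute
nothing. We obtain
\begin{equation}\label{eq:alpha}
1-\frac\alpha2\ =\ \sum_{\ml C}c(\ml C)\prod_{F\in\ml C}t_F.
\end{equation}
A term in the product of \eqref{eq:eQ} and \eqref{eq:alpha} contributes to
$[t]$ exactly when the sets occurring in it partition $\{1,\dots,n\}$. These
are the terms of \eqref{eq:gao}.
\end{proof}

\subsection{Reducing to a Fourier identity}

Theorem~\ref{thm:gao} and Propositions~\ref{prop:rmt} and~\ref{prop:nt} combine
to give
\begin{equation}\label{eq:difference}
\lim_{X\to\infty}D^{(n)}(X;f)-\int_{\R^n}\prod_{i=1}^n f_i(x_i)\,
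W^{(n)}_{\rm USp}(x)\,dx\ =\ \frac12\,[t]\ e^Q(\beta-\alpha).
\end{equation}
It remains to show that $\alpha=\beta$.

\section{The Fourier identity}\label{sec:identity}

\subsection{Counting bridges}

\begin{theorem}\label{thm:bridges}
We have $B=\Exp(\ell_+-\ell_-)$ almost everywhere on $(1,\infty)$. In
particular, $\alpha=\beta$.
\end{theorem}

\begin{proof}
Consider the walks whose rising part in \eqref{eq:cut} is a bridge. Their
generating function is $B*N$. They include the positive walks, because an
initial segment of a positive walk is positive. Hence
\[
B*N\ =\ P+R,
\]
where $R$ counts those among them that are not positive.

A walk counted by $R$ stays positive until it reaches its maximum $m\ge0$, and
afterwards visits $(-\infty,0]$. Its length is therefore at least $2m$. If its
weight is nonzero, then $m<1$ by \eqref{eq:support}, and so its endpoint is
less than $1$. Thus $R$ is supported in $(-\infty,1]$.

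Convolving with $\Exp(-\ell_-)$ and using Lemma~\ref{lem:WH}, we get
\[
B\ =\ \Exp(\ell_+-\ell_-)+R*\Exp(-\ell_-).
\]
Since $\Exp(-\ell_-)$ is supported in $(-\infty,0]$, the last term vanishes on
$(1,\infty)$.
\end{proof}

By \eqref{eq:difference}, this completes the proof of Theorem~\ref{thm:main}.
\qed

\subsection{The form conjectured by Levinson and Miller}

A different choice of weight gives the identity called Fourier Identity~2 in
\cite{LM}. Let $\psi_k(u)$ be the indicator function of the set of $u\in\R^k$
with $|2S_j-S_k|\le1$ for $1\le j\le k$. Put
$\chi_k^*(u)=\sum_\tau\psi_k(u_{\tau(1)},\dots,u_{\tau(k)})$, where $\tau$ runs
over the permutations of $\{1,\dots,k\}$ that fix $1$.

\begin{corollary}
For every $n$ and all $f_1,\dots,f_n$ as in Theorem~\ref{thm:main},
\begin{multline}\label{eq:LM}
\sum_{\{F_1,\dots,F_k\}\in\Pi(n)}\frac{(-1)^{k-1}}2\int_{\R^k}
\big((k-1)!-\chi_k^*(u)\big)\prod_{j=1}^k\widehat{f_{F_j}}(u_j)\,du_j\\
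=\ \sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|+1}\int_{\R_{\ge0}^n}
\one\Big[\sum_{i\in I}u_i-\sum_{i\notin I}u_i>1\Big]
\prod_{i=1}^n\widehat{f_i}(u_i)\,du_i.
\end{multline}
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:WH} and~\ref{lem:twisted} and Theorem~\ref{thm:bridges} use
only that $w\in\ml L$ is even and continuous and satisfies \eqref{eq:support}.
So they apply to
\[
w\ =\ -\sum_Ft_F\widehat{f_F}\ =\ \delta-\Exp(\widehat g),
\]
for which $\ell=-\Log(\delta-w)=-\widehat g$. Multiplying out
$\Exp(\widehat g_--\widehat g_+)$ shows that the right side of \eqref{eq:LM}
is $-[t]\,\alpha$.

In Lemma~\ref{lem:twisted} we have $2v_j=2S_j-S_k$, so $\psi_k$ is the
indicator function of the cube, and the lemma says that
\[
\beta\ =\ \sum_{k\ge1}\frac1{2k}\int_{\R^k}\big(1-\psi_k(u)\big)\,\omega(u)\,du.
\]
Thus $[t]\,\beta$ is a sum over ordered partitions $(F_1,\dots,F_k)$. The map
\eqref{eq:rotation} preserves the cube and each $\widehat{f_F}$ is even, so the
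$k$ cyclic shifts of an ordered partition contribute equally. We may therefore
fix the first block and drop the factor $1/k$. This shows that the left side of
\eqref{eq:LM} is $-[t]\,\beta$, and Theorem~\ref{thm:bridges} finishes the
proof.
\end{proof}

\section{Concluding remarks}

Outside Gao's theorem, the support hypothesis entered three times, always
through \eqref{eq:support}. A closed walk of nonzero weight has range less
than $1$ (Lemma~\ref{lem:closed}). There is no room for two bridges of height
greater than $1$ (Proposition~\ref{prop:rmt}). A walk cannot climb to height
$1$ and come back to $0$ (Theorem~\ref{thm:bridges}).

The argument also covers the even orthogonal kernel $s(x-y)+s(x+y)$. Only the
sign of $T_k^-$ in Lemma~\ref{lem:cycles} changes, so in the same range of
support the integral of $\prod_if_i(x_i)$ against the corresponding determinant
is
\[
[t]\ \exp\Big(Q-\frac12\int_\R\ell(x)\,dx\Big)\Big(1+\frac\alpha2\Big).
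\]

\end{document}
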